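\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open problem}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\bc}{\beta_{\mathrm{c}}}
\newcommand{\bs}{\beta_{\mathrm{sat}}}
\newcommand{\nI}[1]{\|#1\|_1}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}

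\title[The correlation length beyond saturation]{Analyticity of the correlation length\\ beyond the saturation point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the random-cluster model with \(q\geq1\) on \(\Z^d\), which includes the Ising and Potts models, with interactions \(J_x=\psi(x)e^{-|x|}\), where \(\psi\) is sub-exponential. Aoun, Ioffe, Ott and Velenik gave a criterion for the correlation length to be constant on an interval \((0,\bs)\). They conjectured that it is analytic on \((\bs,\bc)\), and asked whether \(\bs<\bc\) always holds.

We prove analyticity and Ornstein--Zernike asymptotics on \((\bs,\bc)\) in dimension one, along axes and diagonals, and in all directions when a first moment of \(\psi\) diverges. This turns the criterion for saturation into a criterion for analyticity.

In general the conjecture is false, already for the Ising model in any dimension \(d\geq2\). For the \(\ell^1\) norm and power-law prefactors, our moment condition is necessary as well as sufficient.

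Finally, for \(d\geq 2\) and large \(q\), saturation persists up to \(\bc\) whenever it occurs.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Introduction}

The correlation length is the scale on which the 2-point function of a system decays. One expects it to depend analytically on the temperature in the high-temperature phase. For nearest-neighbor Potts and random-cluster models, this was recently proved by D'Alimonte and Gassmann~\cite{DG}.

Aoun, Ioffe, Ott and Velenik~\cite{AIOV} found that exponentially decaying interactions can behave differently. The decay rate of the 2-point function may equal that of the interaction on a whole interval \((0,\bs)\) of inverse temperatures, a phenomenon called \emph{saturation}. Their main theorem decides whether \(\bs>0\), under regularity assumptions that were later removed by Aoun, Ott and Velenik~\cite{AOV23}.

This criterion detects one possible singularity. To know whether the correlation length is analytic, one must also know whether \(\bs\) lies below \(\bc\), and whether there are other singularities. These two questions are Open problem~1.5 and Conjecture~1.6 of~\cite{AIOV} (we use the numbering of the arXiv version). The conjecture, which asserts that there is no other singularity, is restated in~\cite{AOV23,DG}. We answer both questions for the random-cluster model.

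\subsection{Convention and notation}

The norm \(|\cdot|\) on \(\R^d\) is part of the model, and \([x]\) is a lattice point nearest to \(x\). A \emph{direction} is any \(s\in\R^d\setminus\{0\}\). The positive constants \(c,K\) may change from line to line.

An edge is a pair of distinct points of \(\Z^d\). We view an even function \(\sigma\) on \(\Z^d\) as a function of edges, and write \(\sigma(F)=\prod_{e\in F}\sigma(e)\) for a graph or edge set \(F\). For the interaction we also use the sum \(J[F]=\sum_{e\in F}J_e\). A finite graph \(C\) has vertex set \(V(C)\), \(N(C)\) edges and \(\kappa(C)\) components. For \(V\subset\Z^d\), \(E_V\) is the set of edges inside \(V\), and \(\partial V\) the set of edges with exactly one endpoint in \(V\).

\subsection{Framework and models}

Let \(J_0=0\) and \(J_x=\psi(x)e^{-|x|}\) for \(x\neq0\), where \(\psi>0\), \(\log\psi(x)=o(|x|)\) and \(\sum_xJ_x=1\). Both \(\psi\) and \(|\cdot|\) are invariant under permutations and sign changes of the coordinates.

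Fix \(q\geq1\) and set \(w(e)=w_\beta(e)=e^{\beta J_e}-1\). For finite \(\Lambda\subset\Z^d\), the free random-cluster measure on graphs \(\omega\) with vertex set \(\Lambda\) is
\[
\Phi_\Lambda(\omega)=q^{\kappa(\omega)}w(\omega)/Z_\Lambda(\beta).
\]
For infinite \(\Lambda\) it is defined as a limit, and \(\Phi=\Phi_\beta\) is the measure on \(\Z^d\). Let \(\Cl\) be the cluster of \(0\), seen as a graph, and \(\bc\in[1,\infty]\) the percolation threshold. The 2-point function is \(G_\beta(x)=\Phi_\beta(0\lra x)\). For integer \(q\geq2\) it is proportional to that of the Potts model, \(q=2\) being the Ising model.

\subsection{Inverse correlation length}

For \(0<\beta<\bc\), let
\[
\nu_s(\beta)=-\lim_{n\to\infty}\tfrac1n\log G_\beta([ns]).
\]
We recall some facts from~\cite{AIOV,AOV23}. The function \(s\mapsto\nu_s(\beta)\) is a norm, and \(G_\beta(x)\leq e^{-\nu_x(\beta)}\). The function \(\beta\mapsto\nu_s(\beta)\) is non-increasing and tends to \(|s|\) as \(\beta\downarrow0\). With \(\sup\emptyset=0\), the saturation point is
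\[
\bs(s)=\sup\{\beta\in(0,\bc):\nu_s(\beta)=|s|\}.
\]
The two norms are the support functions of the Wulff shapes
\[
\W=\{t:t\cdot x\leq|x|\ \forall x\in\R^d\},\qquad
\W_\beta=\{t:t\cdot x\leq\nu_x(\beta)\ \forall x\in\R^d\}\subset\W.
\]
A vector \(t\in\W\) is \emph{dual} to \(s\) if \(t\cdot s=|s|\). Set
\[
\bG_\beta(t)=\sum_xG_\beta(x)e^{t\cdot x},\qquad
\bJ(t)=\sum_xJ_xe^{t\cdot x},\qquad
\bJ_1(t)=\sum_x|x|J_xe^{t\cdot x}.
\]
Then \(\bG_\beta\) is finite in the interior of \(\W_\beta\) and infinite outside \(\W_\beta\). The criterion of~\cite{AIOV,AOV23} reads
\begin{equation}\label{eq:crit}
\bs(s)>0\iff\bJ(t)<\infty\text{ for some \(t\) dual to \(s\)}.
\end{equation}

\subsection{Main results: discussion}

Call \((\beta,s)\) \emph{regular} if some \(t\in\W_\beta\) with \(t\cdot s=\nu_s(\beta)\) lies in the interior of \(\W\). We shall see that \(\nu\) is analytic near every regular pair.

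Regularity implies \(\nu_s(\beta)<|s|\), but the converse can fail. Where \(\partial\W_\beta\) separates from \(\partial\W\), it may form a corner. The additional normal directions at such a corner are neither saturated nor regular. We show that this requires \(\bJ_1<\infty\) at the corner. For the \(\ell^1\) norm, we show that such corners do occur and force a singularity above \(\bs\).

\subsection{Main Theorems}

\begin{theorem}\label{thm:main}
Let \(d\geq1\), \(q\geq1\), and let \(s\) be a direction.
\begin{enumerate}
\item[(i)] \(\nu_s\) is locally Lipschitz on \((0,\bc)\).
\item[(ii)] If \((\beta,s)\) is regular, then \(\nu\) is jointly real-analytic near \((\beta,s)\). Moreover, with \(t\) as in the definition, there is \(A>0\) such that
\begin{equation}\label{eq:OZ}
G_\beta([ns])=(A+o(1))\,n^{-(d-1)/2}e^{-t\cdot[ns]}.
\end{equation}
\item[(iii)] \((\beta,s)\) is regular for all \(\beta\in(\bs(s),\bc)\) in each of the following cases:
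\begin{enumerate}
\item[(a)] \(\bJ_1(t)=\infty\) for all \(t\in\partial\W\);
\item[(b)] \(s\in\{-1,0,1\}^d\), which covers the case \(d=1\).
\end{enumerate}
\end{enumerate}
\end{theorem}

Part (i) contains Conjecture~1.7 of~\cite{AIOV} for these models; for the Ising model, continuity is already used in~\cite{AK}. The asymptotics~\eqref{eq:OZ} and analyticity in \(s\) were known for finite-range interactions~\cite{CIV}, and for the infinite-range Ising model under a no-saturation assumption~\cite{AOV24}.

\begin{corollary}\label{cor:main}
In cases (a) and (b), the set of points of \((0,\bc)\) at which \(\nu_s\) is not analytic is exactly \(\{\bs(s)\}\cap(0,\bc)\). For arbitrary \(\psi\) and \(|\cdot|\),
\[
\text{every \(\nu_s\) is analytic and non-constant on \((0,\bc)\)}\iff\bJ\equiv\infty\text{ on }\partial\W.
\]
\end{corollary}

The next result shows that condition (a) is sharp. Let \(s_u=(1,u,\dots,u)\).

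\begin{theorem}\label{thm:second}
Let \(d\geq2\) and \(|\cdot|=\nI{\cdot}\). Suppose that \(c\,\psi_0(\nI x)\leq\psi(x)\leq K\psi_0(\nI x)\) with \(\sum_\ell\ell\psi_0(\ell)<\infty\), and that \(\bs(e_1)<\bc\). Then, for all small \(u>0\), \(\nu_{s_u}\) is not analytic on \((\bs(s_u),\bc)\).

If moreover \(\psi\) decays faster than any power, there are \(u>0\) and \(\beta\in(\bs(s_u),\bc)\) such that \(e^{n\nu_{s_u}(\beta)}G_\beta([ns_u])\) decays faster than any power of \(n\).
\end{theorem}

\begin{remark}\label{rem:hyp}
The hypothesis \(\bs(e_1)<\bc\) always holds for \(q\in\{1,2\}\), by \cite[Theorem~1.3]{AIOV} and the sharpness proved in~\cite{AOV23}. For any \(q\), it holds when \(\sum_{n\geq1}\psi(ne_1)>2eq\), by Lemma~\ref{lem:bridge} at \(\beta=1/2\). It suffices for this that \(\psi\) be constant on a large ball and smaller outside.

Hence Conjectures~1.6 and~1.8 of~\cite{AIOV} (analyticity and Ornstein--Zernike behavior above \(\bs\)) fail for every \(q\geq1\) and \(d\geq2\). So does the conjecture of~\cite{AOV24} that their no-saturation assumption holds on all of \((\bs(s),\bc)\).
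\end{remark}

\begin{remark}
For the \(\ell^1\) norm, every \(t\in\partial\W\) has a coordinate equal to \(\pm1\), so (a) holds when \(\sum_nn\psi(ne_1)=\infty\). Consider the Ising model with \(J_x\propto\nI x^{-\alpha}e^{-\nI x}\) and \(d\geq2\). The analyticity conjecture holds for it if and only if \(\alpha\leq2\). When \(2<\alpha\leq d\), \eqref{eq:crit} gives \(\bs(s_u)=0\). The correlation length is then non-analytic in directions that never saturate.
\end{remark}

We also answer Open problem~1.5 of~\cite{AIOV} in the negative.

\begin{theorem}\label{thm:largeq}
Let \(d\geq2\) and suppose that \(\bJ(t)<\infty\) for some \(t\) dual to \(s\). Then \(\bs(s)=\bc\) for all large \(q\). If \(\psi\) is summable, then for all large \(q\) one has \(\nu_s(\beta)=|s|\) for all \(s\) and all \(\beta<\bc\).
\end{theorem}

A by-product is the identity \(\hat\beta_{\mathrm{sat}}=\bs\), conjectured in~\cite{AOV23} and proved there for certain rapidly decaying prefactors.

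\begin{theorem}\label{thm:hat}
If \(\beta'<\beta<\bc\) and \(t\in\W_\beta\), then \(\bG_{\beta'}(t)<\infty\). In particular, for every \(\beta'<\bs(s)\) there is \(t\) dual to \(s\) with \(\bG_{\beta'}(t)<\infty\).
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sec:basic} extends the law of \(\Cl\) to complex \(\beta\) and proves Theorem~\ref{thm:main}(i). Section~\ref{sec:renewal} constructs a renewal decomposition of \(G_\beta\) and proves Theorem~\ref{thm:hat}. The general plan is that of Ornstein--Zernike theory~\cite{CIV,AOV24}. The difference is that we measure irreducible pieces by their number of edges instead of their length. In this sense a mass gap survives at every \(t\in\partial\W_\beta\), even on \(\partial\W\). Sections~\ref{sec:analytic} and~\ref{sec:second} deduce Theorems~\ref{thm:main} and~\ref{thm:second}. Section~\ref{sec:largeq} proves Theorem~\ref{thm:largeq} and uses only Section~\ref{sec:weights}.

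\subsection{Open problems}

We do not treat the other models of~\cite{AIOV}, such as the XY model. Also, the converse of Theorem~\ref{thm:main}(iii)(a) is proved only for the \(\ell^1\) norm.

\begin{open}
For a smooth norm and a rapidly decaying \(\psi\), determine the singularities of \(\nu_s\) in \((\bs(s),\bc)\).
\end{open}

\section{Some basic properties}\label{sec:basic}

\subsection{Cluster weights}\label{sec:weights}

We use the following standard facts~\cite{Gri}.
\begin{enumerate}
\item[(P1)] \(\Phi_\Lambda\) is stochastically increasing in \(\Lambda\) and \(\beta\). Free and wired measures are dominated by Bernoulli percolation with parameters \(p(e)=1-e^{-\beta J_e}\leq\beta J_e\).
\item[(P2)] Given the configuration on \(E_V\) and that \(\partial V\) is closed, the rest has law \(\Phi_{\Lambda\setminus V}\).
\item[(P3)] \(\Phi(F\subset\omega,\ \omega\setminus F\in\mathcal A)\leq w(F)\Phi(\mathcal A)\) for every finite edge set \(F\) and event \(\mathcal A\).
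\item[(P4)] For finite \(\Lambda'\subset\Lambda\), there is a coupling \(\omega'\subset\omega\) of \(\Phi_{\Lambda'}\) and \(\Phi_\Lambda\) with the following property. Let \(V\) be the set of vertices connected to \(\Lambda\setminus\Lambda'\) in \(\omega\). Given \(V\) and both configurations on \(E_V\), they coincide on \(\Lambda\setminus V\) and have law \(\Phi_{\Lambda\setminus V}\) there.
\end{enumerate}
For (P4), one runs the usual edge-by-edge monotone coupling, exploring \(V\) first.

For finite \(V,A\subset\Z^d\) and \(z\notin A\), set
\[
\rho(V)=\lim_{\Lambda\uparrow\Z^d}\frac{Z_{\Lambda\setminus V}}{Z_\Lambda},\qquad
\rho(z|A)=\frac{\rho(A\cup\{z\})}{\rho(A)}=\frac1q\Phi_{\Z^d\setminus A}(z\text{ is isolated}).
\]
By (P1) and (P4), for \(A'\subset A\),
\begin{equation}\label{eq:rho}
e^{-\beta}/q\leq\rho(z|A)\leq1/q,\qquad
0\leq\rho(z|A)-\rho(z|A')\leq\Phi(z\lra A\setminus A').
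\end{equation}
For a finite graph \(C\) avoiding \(A\), let
\[
\pi(C|A)=q^{\kappa(C)}w(C)\,\rho(A\cup V(C))/\rho(A),\qquad\pi(C)=\pi(C|\emptyset).
\]
This is the \(\Phi_{\Z^d\setminus A}\)-probability that the open edges touching \(V(C)\) are exactly those of \(C\). We have \(\pi(C)\leq w(C)\) and, for vertex-disjoint graphs,
\begin{equation}\label{eq:chain}
\pi(C\cup C'|A)=\pi(C|A)\,\pi(C'|A\cup V(C)).
\end{equation}
A connected graph with \(N\) edges is the image of a rooted plane tree with \(N\) edges, bijectively on edges. So, for even \(\sigma\geq0\) with \(\bar\sigma=\sum_y\sigma(y)\),
\begin{equation}\label{eq:count}
\sum_{C\ni0\text{ connected},\ N(C)=N}\sigma(C)\leq(4\bar\sigma)^N.
\end{equation}

Our main external input is a theorem of Hutchcroft~\cite{Hut}, valid for infinite-range interactions: if \(q\geq1\) and \(\beta<\bc\), then \(\Phi(\#V(\Cl)\geq n)\leq Ke^{-cn}\). Let \(\|C\|=\sum_{e\in C}\nI e\geq N(C)\).

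\begin{lemma}\label{lem:tail}
For \(\beta<\bc\) there is \(c_0>0\) such that \(\Phi[e^{2c_0\|\Cl\|}]<\infty\).
\end{lemma}

\begin{proof}
Choose \(\eps>0\) such that \(\sigma(y)=w(y)e^{\eps\nI y}\) is summable. Selecting a spanning tree and then the other edges shows that the connected graphs with \(k\) vertices containing \(0\) have total \(\sigma\)-weight at most \((4\bar\sigma)^{k-1}e^{k\bar\sigma}\). Hence \(\Phi(\|\Cl\|\geq n,\ \#V(\Cl)\leq\delta n)\) decays exponentially if \(\delta\) is small. Hutchcroft's theorem covers the case \(\#V(\Cl)>\delta n\).
\end{proof}

\subsection{Complex temperatures}

A nearest-neighbor counterpart of the next lemma is in~\cite{DG2}. See~\cite{SS} for another passage from couplings to the absence of zeros.

\begin{lemma}\label{lem:complex}
For \(\beta\) in a compact subset of \((0,\bc)\), there are uniform constants \(r_0,K>0\) such that every \(\rho(z|A)\) extends holomorphically to the disc \(|\zeta-\beta|<r_0\), with
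\[
|\rho_\zeta(z|A)/\rho_\beta(z|A)-1|\leq K|\zeta-\beta|.
\]
\end{lemma}

\begin{proof}
Let \(r=|\zeta-\beta|\leq1\) and \(a(e)=w_\zeta(e)/w_\beta(e)\). Then \(|a(e)-1|\leq K_0r\) uniformly in \(e\), and
\[
g_\Lambda:=Z_\Lambda(\zeta)/Z_\Lambda(\beta)=\Phi_\Lambda[a(\omega)].
\]
Fix \(K_1\geq2K_0\Phi[N(\Cl)e^{c_0N(\Cl)}]\), and then \(r_0\leq1\) with \(K_1r_0\leq1/2\) and \(e^{K_0r_0}/(1-K_1r_0)\leq e^{c_0}\). By (P1), these constants can be chosen locally uniformly in \(\beta\). We prove by induction on \(\#\Lambda\) that, for \(r<r_0\) and \(z\in\Lambda\),
\[
g_\Lambda\neq0,\qquad|g_\Lambda/g_{\Lambda\setminus\{z\}}-1|\leq K_1r.
\]
Apply (P4) with \(\Lambda'=\Lambda\setminus\{z\}\). Let \(C\) be the cluster of \(z\) in \(\omega\), and \(C'=C\cap\omega'\). Then
\[
g_\Lambda-g_{\Lambda'}=E\bigl[(a(C)-a(C'))\,g_{\Lambda\setminus V(C)}\bigr].
\]
We have \(|a(C)-a(C')|\leq2K_0rN(C)e^{K_0rN(C)}\). By induction, \(|g_{\Lambda\setminus V(C)}/g_{\Lambda'}|\leq(1-K_1r)^{-N(C)}\). So (P1) gives \(|g_\Lambda/g_{\Lambda'}-1|\leq K_1r\), which closes the induction. The lemma follows from Vitali's theorem, applied to \(Z_{\Lambda\setminus(A\cup\{z\})}(\zeta)/Z_{\Lambda\setminus A}(\zeta)\) as \(\Lambda\uparrow\Z^d\).
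\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For small \(r>0\), Lemma~\ref{lem:complex} gives \(\pi_{\beta+r}(C)\leq e^{Kr(N(C)+1)}\pi_\beta(C)\) for connected \(C\). By H\"older's inequality and Lemma~\ref{lem:tail}, \(G_{\beta+r}(x)\leq K'G_\beta(x)^{1-Kr/c_0}\). Therefore \(0\leq\nu_s(\beta)-\nu_s(\beta+r)\leq Kr|s|/c_0\).
\end{proof}

\section{Renewal structure}\label{sec:renewal}

Fix \(\beta\in(0,\bc)\) and \(t\in\W_\beta\setminus\{0\}\). The \emph{height} of \(x\) is \(h(x)=t\cdot x\). Order \(\Z^d\) by height, breaking ties lexicographically; this order \(\prec\) is translation invariant. The \emph{span} of a graph \(C\) is the interval \([\min_{V(C)}h,\max_{V(C)}h]\), and \(H(C)\) is its length.

\subsection{A priori bounds}

We begin with a version of the classical concatenation of bridges (see~\cite{Kes}).

\begin{lemma}\label{lem:bridge}
We have \(\Phi[e^{H(\Cl)};N(\Cl)=N]\leq N+1\) and \(\sum_{y\succ0}J_ye^{t\cdot y}\leq qe^{2\beta}/\beta\). In particular, \(\bJ(t)<\infty\).
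\end{lemma}

\begin{proof}
A \emph{bridge} is a finite connected graph whose smallest vertex is \(0\). Let \(C\circ C'\) be obtained by attaching the bridge \(C'\) at the largest vertex of \(C\). Writing \(\rho\) as a product over vertices in increasing order and using~\eqref{eq:rho}, we get
\[
\pi(C\circ C')\geq\frac{\pi(C)\pi(C')}{q\rho(\{0\})}\geq\pi(C)\pi(C').
\]
Fix \(N\geq1\), and let \(B(u)\) be the sum of \(\pi(C)e^{uH(C)}\) over bridges with \(N\) edges. A concatenation of such bridges determines its factors. Thus \(\sum_{j\geq1}B(u)^j\leq\bG_\beta(ut)<\infty\) for \(0<u<1\), and so \(B(1)\leq1\).

The first claim follows, since at most \(N+1\) translates of a bridge contain \(0\). For the second, take \(N=1\) and use \(\pi(\{0,y\})\geq\beta J_ye^{-2\beta}/q\).
\end{proof}

For a connected graph \(P\), let \(M(P)=\max\{H(P),c_0N(P)\}\).

\begin{lemma}\label{lem:piece}
For every \(\eta>0\) there is \(K_\eta\) such that, for all finite \(A\) and \(z\notin A\),
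\[
\sum_{P\ni z\text{ connected},\ V(P)\cap A=\emptyset}\pi(P|A)\,e^{M(P)-\eta\#V(P)}\leq K_\eta.
\]
\end{lemma}

\begin{proof}
Let \(T_k\) be the maximum of \(e^{H(T)}\) over open trees \(T\ni0\) with at most \(k\) vertices. It is an increasing function. By (P1), the sum is at most \(\Phi[e^{c_0N(\Cl)}]+\sum_ke^{-\eta k}\Phi[T_k]\), so it suffices to bound \(\Phi[T_k]\) by a polynomial.

Lemma~\ref{lem:bridge} gives \(\Phi[T_k;N(\Cl)\leq mk]\leq(mk+1)^2\). Next, use (P3) to close the edges of \(T\), and then (P1)--(P2) to reveal the clusters of its vertices one at a time. This gives
\[
\Phi(T\text{ open},\ N(\Cl)>mk)\leq w(T)\,e^{-c_0(m-1)k}\,\Phi[e^{c_0N(\Cl)}]^k.
\]
Since \(H(T)\leq\sum_{e\in T}|t\cdot e|\) and \(\bJ(t)<\infty\), \eqref{eq:count} yields \(\sum_Tw(T)e^{H(T)}\leq K^k\). Hence \(\Phi[T_k;N(\Cl)>mk]\leq1\) for a large fixed \(m\).
\end{proof}

\subsection{Coarse-graining}

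Fix an even function \(\chi\geq1\) such that
\begin{equation}\label{eq:chi}
\sum_y\chi(y)J_ye^{t\cdot y}<\infty.
\end{equation}
The choice \(\chi\equiv1\) is always allowed. Put \(\tilde\chi(y)=\chi(y)e^{|t\cdot y|}\), so that \(w\tilde\chi\) is summable. If \(F\) is a set of edges of \(C\), we call \emph{pieces} the components of \(C\setminus F\), including isolated vertices.

\begin{lemma}\label{lem:tree}
For every \(\eta>0\) there is \(u\in(0,1)\) such that
\[
\sum_{C\ni0\text{ connected}}\ \sum_{F\subset C}\pi(C)\,e^{-\eta\#V(C)}u^{\#F}\tilde\chi(F)\prod_{\text{pieces }P}e^{M(P)}<\infty.
\]
\end{lemma}

\begin{proof}
Let \(\sigma=uw\tilde\chi\), with \(u\) so small that \(\bar\sigma(1+K_{\eta/2})\leq\eta/2\). We have \(\pi(C)\leq w(F)\pi(C\setminus F)\). Choose \(F_0\subset F\) joining the pieces into a tree. Summing over \(F\setminus F_0\) costs a factor at most \(e^{\bar\sigma\#V(C)}\). It remains to sum
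\[
\pi\Bigl(\bigcup P\,\Big|\,A\Bigr)\,\sigma(F_0)\prod_Pe^{M(P)-(\eta-\bar\sigma)\#V(P)}
\]
over trees of disjoint pieces avoiding \(A\) whose root piece contains \(z\), for \(A=\emptyset\) and \(z=0\). Let \(S_n\) be the supremum over all \(A,z\) of this sum, restricted to trees with at most \(n\) generations. Set \(S_0=0\).

Fix the root piece and the edges of \(F_0\) leaving it. By~\eqref{eq:chain}, the subtrees can be summed one at a time, starting from the last. Hence
\[
S_{n+1}\leq\sup_{A,z}\sum_{P\ni z}\pi(P|A)\,e^{M(P)-(\eta-\bar\sigma-\bar\sigma S_n)\#V(P)}.
\]
By induction and Lemma~\ref{lem:piece}, \(S_n\leq K_{\eta/2}\) for all \(n\).
\end{proof}

A \emph{marked cluster} \((C,x)\) is a finite connected graph \(C\ni0\) together with a vertex \(x\) of \(C\). Define a measure on marked clusters by
\[
\mu_R(C,x)=\pi(C)e^{t\cdot x}\chi_R(C),\qquad\chi_R(C)=\prod_{e\in C:\ \nI e>R}\chi(e).
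\]
Given \(F\), the \emph{excess} is
\[
X=\sum_{\text{pieces }P}M(P)+\sum_{e\in F}|t\cdot e|-t\cdot x.
\]
It is non-negative, because the spans of the pieces and of the edges of \(F\) cover the span of \(C\).

Say that \((C,x)\) is \emph{\((\eta,L)\)-good} if there is a partition of \(\Z^d\) into cubes of side \(L\) for which the set \(F\) of edges of \(C\) joining distinct cubes satisfies \(\#F\leq2\eta N(C)\) and \(X\leq4\eta N(C)\).

\begin{lemma}\label{lem:good}
For every \(\eta\in(0,1/2)\) there is \(L=L(\eta)\) such that, for \(R\geq dL\) and all \(N\),
\begin{gather}
\mu_R(N(C)=N)\leq Ke^{3\eta N},\label{eq:growth}\\
\mu_R\bigl(N(C)=N,\ (C,x)\text{ is not \((\eta,L)\)-good}\bigr)\leq Ke^{-\eta N}.\label{eq:notgood}
\end{gather}
\end{lemma}

\begin{proof}
Take \(u\) from Lemma~\ref{lem:tree}, and \(\eps\in(0,\eta]\) with \(u^{-2\eps}\leq e^\eta\). With \(\sigma=w\tilde\chi\), we have \(\mu_R(C,x)\leq\sigma(C)\). By~\eqref{eq:count}, for any \(\lambda\geq1\), the marked clusters with \(N\) edges of which more than \(\eps N\) are longer than \(\ell\) have mass at most
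\[
(N+1)\lambda^{-\eps N}\Bigl(4\bar\sigma+4\lambda\sum_{\nI y>\ell}\sigma(y)\Bigr)^N.
\]
Choose \(\lambda\) and then \(\ell\) so that this is at most \((N+1)e^{-N}\).

Let \(L=\lceil\ell/\eps\rceil\). A uniformly shifted grid of mesh \(L\) cuts an edge \(e\) with probability at most \(\nI e/L\). So each remaining cluster admits a shift with \(\#F\leq2\eps N\); fix one. All edges longer than \(R\) belong to \(F\), whence
\[
\mu_R(C,x)e^X\leq\pi(C)\tilde\chi(F)\prod_Pe^{M(P)}.
\]
By Lemma~\ref{lem:tree}, the sum of the left side over the remaining marked clusters is at most \(K(N+1)e^{\eta N}u^{-2\eps N}\leq K'e^{3\eta N}\). Both claims follow, the second by Markov's inequality.
\end{proof}

\subsection{Density of cut points}

A \emph{cut point} of \((C,x)\) is a vertex \(y\) of \(C\) with \(0\prec y\prec x\) such that no edge \(\{z,z'\}\) of \(C\) has \(z\prec y\prec z'\). Let \(a=\|t\|_\infty\), and call \(\{ka\leq h<(k+1)a\}\) the \(k\)th \emph{slab}. Let \(n(C,x)\) be the number of slabs that contain a cut point.

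\begin{lemma}\label{lem:cut}
There are \(\theta,c>0\) such that, for all large \(R\) and all \(N\),
\[
\mu_R\bigl(N(C)=N,\ n(C,x)\leq\theta N\bigr)\leq Ke^{-cN}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:growth}, we may assume that \(N\) is large.

\smallskip\noindent\textbf{Step 1: narrow slabs.}
Let \((C,x)\) be \((\eta,L)\)-good, with \(N\) edges. Call the \(k\)th slab \emph{narrow} if \([ka,(k+1)a]\subset(0,t\cdot x)\) and all edges of \(C\) whose span meets \([ka,(k+1)a]\) lie in a single cube \(Q_k\) of side \(L\).

Let \(m(r)\) be the number of pieces and edges of \(F\) whose span contains \(r\). Let \(m_0\) be the indicator of \(\{r:0<r<t\cdot x\}\). Then \(m\geq m_0\), and the definition of \(X\) gives
\[
\int(m-m_0)\leq X,\qquad\sum_PH(P)\geq\sum_PM(P)-X\geq c_0(N-\#F)-X.
\]
Let \(U\) be the set of \(r\) that lie in the span of a piece and satisfy \(m(r)=m_0(r)=1\). Outside \(\{m=m_0=1\}\) we have \(m\leq2(m-m_0)\). So \(U\) has measure at least \(c_0(N-\#F)-3X\). It is a union of at most \(4\#F+4\) intervals.

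If \([ka,(k+1)a]\subset U\), then this interval meets the span of one piece and no other span, so the slab is narrow. The number of narrow slabs is therefore at least
\[
\bigl(c_0(1-2\eta)-12\eta\bigr)N/a-16\eta N-8.
\]
Fix \(\eta\) small enough for this to exceed \(\alpha N\), for some \(\alpha>0\), and fix \(L=L(\eta)\). By~\eqref{eq:notgood}, it remains to bound the mass of the set \(\mathcal B\) of good marked clusters with \(N\) edges and \(n(C,x)\leq\theta N\).

\smallskip\noindent\textbf{Step 2: surgery.}
We argue as in Kesten's pattern theorem~\cite{Kes}. In a narrow slab \(k\), choose a lattice point \(y_k\) at \(\ell^1\)-distance at most \(dL+1\) from \(Q_k\). Replace each edge \(\{z,z'\}\) with \(z\prec y_k\prec z'\) by \(\{z,y_k\}\) and \(\{y_k,z'\}\). There is at least one such edge, and all of them lie in \(Q_k\). The new graph is connected, contains \(V(C)\), and has \(y_k\) as a cut point.

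The change takes place inside \(Q_k\cup\{y_k\}\), hence inside the \(D=2dL+3\) slabs centered at \(k\). We call these the \emph{zone} of \(k\). No cut point is created outside the zone.

For each \((C,x)\in\mathcal B\), select \(N'=\lfloor\alpha N/D\rfloor\) narrow slabs with disjoint zones. For each set \(I\) of \(j=\lceil\theta N\rceil\) selected slabs, let \(C_I\) be the result of operating in all slabs of \(I\). Take \(R\geq3dL\), so that \(\chi_R\) is unchanged. By~\eqref{eq:rho} and the positivity of \(J\), there is \(A\), independent of \(\theta\) and \(R\), such that
\[
N(C_I)\leq N+Aj,\qquad\mu_R(C,x)\leq A^j\mu_R(C_I,x),\qquad n(C_I,x)\leq(D+1)j.
\]
Given \((C_I,x)\), there are thus at most \(2^{(D+1)j}\) possibilities for \(I\). For \(k\in I\), the graph \(C_I\) has vertices in the \(k\)th slab, and all of them lie in \(Q_k\cup\{y_k\}\). This locates each change up to a bounded distance. After enlarging \(A\), there are at most \(A^j\) possibilities for \(C\) given \(C_I\) and \(I\). If \(2A\theta\leq1\), we obtain
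\[
\binom{N'}{j}\mu_R(\mathcal B)\leq\bigl(2^{D+1}A^2\bigr)^j\mu_R(N(C)\leq2N).
\]
Now \(\binom{N'}j\geq(\alpha/(4D\theta))^j\). So, for \(\theta\) small, \(\mu_R(\mathcal B)\leq e^{-\theta N}\mu_R(N(C)\leq2N)\). Apply~\eqref{eq:growth} with \(\theta/12\) in place of \(\eta\). For large \(R\) this gives \(\mu_R(\mathcal B)\leq Ke^{-\theta N/2}\).
\end{proof}

\subsection{Factorization}

The weight \(\pi\) does not factorize at cut points. We restore factorization by giving each vertex a random range of dependence. This device comes from~\cite{CFF} and was brought to Ornstein--Zernike theory in~\cite{OV}.

A \emph{decoration} of \((C,x)\) is a family of integers \(r_z\geq0\), \(z\in V(C)\). A cut point \(y\) is a \emph{renewal point} if \(r_z\leq h(z)-h(y)\) for all vertices \(z\succ y\).

\begin{lemma}\label{lem:radii}
Let \(N(C)=N\) and \(n(C,x)>\theta N\). Let the \(r_z\) be independent, with \(P(r_z=0)\geq p_0>0\) and \(P(r_z>r)\leq K_1e^{-c_1r}\) for \(r\geq0\). Then the probability that there is no renewal point is at most \(Ke^{-cN}\), where \(K,c\) depend only on \(\theta,a,p_0,K_1,c_1\).
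\end{lemma}

\begin{proof}
Pick one cut point in each slab that contains one. The sum over these points \(y\) of \(\sum_{z\succ y}P(r_z>h(z)-h(y))\) is at most \(KN\). So the inner sum is at most \(2K/\theta\) for at least \(\theta N/2\) of them. Its terms are at most \(1-p_0\). Each of these points is therefore a renewal point with probability at least some fixed \(p_1>0\).

For \(T\geq1\), extract from them a set \(Y\) whose heights differ pairwise by more than \(T\), with \(\#Y\geq c_2N/T\) and \(c_2\) independent of \(T\). The events
\[
\mathcal E_y=\{r_z\leq h(z)-h(y)\text{ for all }z\succ y\text{ with }h(z)\leq h(y)+T\},\qquad y\in Y,
\]
are independent. At least \(p_1\#Y/2\) of them occur, except with probability \(e^{-p_1\#Y/8}\).

If \(\mathcal E_y\) occurs and \(y\) is not a renewal point, then \(T<h(z)-h(y)<r_z\) for some \(z\). A given \(z\) accounts for at most \(r_z/T\) points \(y\). So, outside the exceptional event, the absence of renewal points forces
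\[
\sum_zr_z\mathbf 1_{\{r_z>T\}}\geq p_1c_2N/2.
\]
As \(E\exp(\frac{c_1}2r_z\mathbf 1_{\{r_z>T\}})\leq1+Ke^{-c_1T/2}\), this has exponentially small probability once \(T\) is fixed large enough.
\end{proof}

For \(z\in V(C)\), let \(A_{z,r}=\{y\in V(C):y\prec z,\ h(y)>h(z)-r\}\), so that \(A_{z,0}=\emptyset\). Set
\[
\varphi_\zeta(z,0)=\rho_\zeta(\{0\}),\qquad\varphi_\zeta(z,r)=\rho_\zeta(z|A_{z,r})-\rho_\zeta(z|A_{z,r-1})\quad(r\geq1).
\]
A decorated marked cluster \(\gamma=(C,x,(r_z))\) gets the weight
\[
W_\zeta(\gamma)=q\,w_\zeta(C)\prod_z\varphi_\zeta(z,r_z).
\]
For real \(\zeta\) this is non-negative by~\eqref{eq:rho}, and its sum over decorations is \(\pi_\zeta(C)\).

Call \(\gamma\) a \emph{block} if it has no renewal point. A block with \(x\succ0\) is \emph{right-closed} if \(x\) is its largest vertex. It is \emph{left-closed} if \(0\) is its smallest vertex and \(r_z\leq h(z)\) for all \(z\). Consider the total weights of the following blocks with marked vertex \(x\):
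\begin{itemize}
\item \(\sA_\zeta(x)\): all blocks;
\item \(\sB^-_\zeta(x)\): right-closed blocks;
\item \(\sB^+_\zeta(x)\): left-closed blocks, with weights divided by \(q\rho_\zeta(\{0\})\);
\item \(\sI_\zeta(x)\): blocks closed on both sides, with weights divided by \(q\rho_\zeta(\{0\})\).
\end{itemize}
These functions do not depend on \(\chi\). The last three vanish unless \(x\succ0\). For real \(\zeta\) near \(\beta\), they are at least \(cJ_x\) when \(x\succ0\), as one sees from a single edge with zero decoration.

\begin{proposition}\label{prop:renewal}
For real \(\zeta\in(0,\bc)\),
\begin{equation}\label{eq:renewal}
G_\zeta=\sA_\zeta+\sum_{k\geq0}\sB_\zeta^-*\sI_\zeta^{*k}*\sB_\zeta^+.
\end{equation}
For every \(\chi\) satisfying~\eqref{eq:chi}, there are \(\delta>0\) and \(R\) such that
\begin{equation}\label{eq:gap}
\sum_{\text{blocks }\gamma}\ \sup_{|\zeta-\beta|\leq\delta}|W_\zeta(\gamma)|\;e^{t\cdot x+\delta N(C)}\chi_R(C)<\infty.
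\end{equation}
\end{proposition}

\begin{proof}
Split a decorated marked cluster at its renewal points, leaving the decoration of each such point with the part below it. If there is at least one renewal point, we obtain, up to translations, a right-closed block, \(k\geq0\) blocks closed on both sides, and a left-closed block. Conversely, concatenating such blocks produces renewal points exactly at the junctions. If \(y\) is a renewal point and \(z\succ y\), then \(A_{z,r_z}\) lies above \(y\). So the weight factorizes, which proves~\eqref{eq:renewal}.

By Lemma~\ref{lem:complex}, \(\varphi_\zeta(z,r)\) is holomorphic and uniformly bounded in a small disc around \(\beta\). On its real diameter it is at most \(Ke^{-cr}\), by~\eqref{eq:rho} and Lemma~\ref{lem:tail}. The two-constants theorem gives the same bound, with a smaller \(c\), on the disc of half the radius (compare~\cite{PL}). By the Schwarz lemma, for small \(\delta\),
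\[
\sup_{|\zeta-\beta|\leq\delta}|\varphi_\zeta(z,r)|\leq\bar\varphi(z,r):=\varphi_\beta(z,r)+K\delta e^{-cr}.
\]
By~\eqref{eq:rho}, \(\sum_r\bar\varphi(z,r)\leq(1+K\delta)\sum_r\varphi_\beta(z,r)\). Once normalized, the \(\bar\varphi(z,\cdot)\) satisfy the assumptions of Lemma~\ref{lem:radii}, uniformly in \(C\), \(z\) and small \(\delta\). Hence the sum in~\eqref{eq:gap} is at most
\[
\sum_{(C,x)}\mu_R(C,x)\,e^{K\delta(N(C)+1)}\,P(\text{no renewal point}).
\]
When \(n(C,x)\leq\theta N(C)\), use Lemma~\ref{lem:cut}. Otherwise use Lemma~\ref{lem:radii} together with~\eqref{eq:growth}, taking \(3\eta\) smaller than the rate in Lemma~\ref{lem:radii} and \(R\) large. Both contributions are finite for small \(\delta\).
\end{proof}

Write \(\bI(\zeta,\tau)=\sum_x\sI_\zeta(x)e^{\tau\cdot x}\). By~\eqref{eq:gap}, \(\bI(\cdot,t)\) is holomorphic near \(\beta\). For real \(\zeta\) near \(\beta\),
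\begin{align}
\bG_\zeta(t)<\infty&\iff\bI(\zeta,t)<1,\label{eq:iff}\\
\tau\in\W_\zeta&\implies\bI(\zeta,\tau)\leq1.\label{eq:leq}
\end{align}
The first statement follows from~\eqref{eq:renewal} and~\eqref{eq:gap}. For the second, \(\bG_\zeta(u\tau)<\infty\) and~\eqref{eq:renewal} force \(\bI(\zeta,u\tau)<1\) for \(0<u<1\), and Fatou's lemma applies.

\begin{proof}[Proof of Theorem~\ref{thm:hat}]
We may assume that \(t\neq0\). Let \(\hat\beta=\sup\{\zeta:\bG_\zeta(t)<\infty\}\). It is positive, because \(\bG_\zeta(t)\leq\sum_k(\zeta\bJ(t))^k\) by (P1), and \(\bJ(t)<\infty\).

Suppose that \(\hat\beta<\beta\), and apply the above at \((\hat\beta,t)\). By~\eqref{eq:iff} and~\eqref{eq:leq}, \(\bI(\zeta,t)=1\) for \(\zeta\) slightly above \(\hat\beta\). By analyticity, this also holds slightly below \(\hat\beta\), contradicting~\eqref{eq:iff}.
\end{proof}

\section{Analyticity above the saturation point}\label{sec:analytic}

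\subsection{Regular pairs}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Since \(t\) is interior to \(\W\), \(\chi(y)=e^{\eps\nI y}\) satisfies~\eqref{eq:chi} for small \(\eps\). With \(\eps'=\min\{\eps,\delta/R\}\), every marked cluster satisfies \(e^{\eps'\nI x}\leq e^{\delta N(C)}\chi_R(C)\). So the Laplace transforms of \(\sA,\sB^\pm,\sI\) converge and are holomorphic in \((\zeta,\tau)\) near \((\beta,t)\). In particular, \eqref{eq:iff} holds with \(t\) replaced by any nearby real \(\tau\).

As \(t\in\partial\W_\beta\), it follows that \(\bI(\beta,t)=1\). Thus \(P(x)=\sI_\beta(x)e^{t\cdot x}\) is a probability distribution, with exponential tails and support \(\{x\succ0\}\). Its mean \(v=\nabla_\tau\bI(\beta,t)\) satisfies \(t\cdot v>0\), and \(\Sigma=\nabla^2_\tau\bI(\beta,t)\) is positive definite.

Near \((\beta,t)\), we have \(\tau\in\W_\zeta\) if and only if \(\bI(\zeta,\tau)\leq1\). Indeed, the latter implies \(\bI(\zeta,u\tau)<1\) for \(u\) slightly below \(1\), and \(\W_\zeta\) is closed. Since \(s\) is an outer normal of \(\W_\beta\) at \(t\), we get \(s=\lambda_0v\) with \(\lambda_0>0\).

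Consider the equations
\[
\lambda\nabla_\tau\bI(\zeta,\tau)=s',\qquad\bI(\zeta,\tau)=1
\]
in the unknowns \((\tau,\lambda)\). Their Jacobian \(\left(\begin{smallmatrix}\lambda_0\Sigma&v\\v^{T}&0\end{smallmatrix}\right)\) is invertible. So they have an analytic solution \(\tau(\zeta,s')\) for \((\zeta,s')\) near \((\beta,s)\). It is a boundary point of the convex set \(\W_\zeta\) with outer normal \(s'\). Hence \(\nu_{s'}(\zeta)=\tau(\zeta,s')\cdot s'\) is analytic.

For~\eqref{eq:OZ}, let \(U=\sum_kP^{*k}\). The walk with step law \(P\) is strictly increasing for \(\prec\), so \(U\leq1\). It is aperiodic, has exponential tails, and has its drift along \(s\). The renewal theorem for such walks~\cite{Sta}, which is the local limit theorem summed over \(k\), gives
\[
U(x)=(A'+o(1))\,n^{-(d-1)/2}\quad\text{uniformly in }\nI{x-ns}\leq n^{1/4},
\]
with \(A'>0\). Multiply~\eqref{eq:renewal} by \(e^{t\cdot x}\). The tilted versions of \(\sA_\beta\) and \(\sB^\pm_\beta\) have exponential tails, and~\eqref{eq:OZ} follows.
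\end{proof}

\subsection{Conditions for regularity}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let \(\beta\in(\bs(s),\bc)\), and take \(t\in\W_\beta\) with \(t\cdot s=\nu_s(\beta)<|s|\).

\smallskip\noindent\textbf{Case (a).}
Suppose that \(t\in\partial\W\), so that \(\bJ_1(t)=\infty\). Let \(x=[ns]\). As in the proof of strict monotonicity in~\cite{AOV23}, we split according to the size of \(\Cl\). By (P1), for \(\alpha\in(0,1)\),
\[
\Phi(0\lra x,\ N(\Cl)\leq\eps n)\leq e^{-(1-\alpha)|x|}\sum_{k\leq\eps n}\Bigl(\beta\sum_{y\neq0}\psi(y)e^{-\alpha|y|}\Bigr)^k.
\]
Fix \(\alpha\) and then \(\eps\) so small that this decays in \(n\) at a rate larger than \(t\cdot s\).

The points \(y\) with \(t\cdot y\leq|y|/2\) contribute a finite amount to \(\bJ_1(t)\). Since \(\sI_\beta(y)\geq cJ_y\) for \(y\succ0\), we get \(\sum_y(t\cdot y)\sI_\beta(y)e^{t\cdot y}=\infty\).

Let \(m=2\,t\cdot s/\eps\), and multiply the weight of each block \((C,y,(r_z))\) by \(e^{(1-\eta)t\cdot y+m\eta N(C)}\). By~\eqref{eq:leq} and~\eqref{eq:gap} with \(\chi\equiv1\), for small \(\eta>0\) the blocks counted by \(\sI_\beta\) then have total weight at most
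\[
1-\sum_y\sI_\beta(y)e^{t\cdot y}\bigl(1-e^{-\eta t\cdot y}\bigr)+Km\eta.
\]
The sum divided by \(\eta\) diverges as \(\eta\downarrow0\), so this is less than \(1\) for small \(\eta\). The other three families have finite total weight by~\eqref{eq:gap}, and by Lemma~\ref{lem:tail} for blocks with \(t\cdot y<0\). Since \(N\) is additive under concatenation,
\[
\sum_{(C,y)}\pi(C)e^{(1-\eta)t\cdot y+m\eta N(C)}<\infty.
\]
Therefore \(\Phi(0\lra x,\ N(\Cl)>\eps n)\leq Ke^{-(1+\eta)n\,t\cdot s}\). The two bounds together give \(\nu_s(\beta)>t\cdot s\), a contradiction.

\smallskip\noindent\textbf{Case (b).}
The only vectors fixed by all lattice symmetries that fix \(s\) are the multiples of \(s\). Averaging \(t\) over these symmetries shows that \(\nu_s(\beta)s/(s\cdot s)\in\W_\beta\). Similarly, \(|s|s/(s\cdot s)\in\W\). As \(\nu_s(\beta)<|s|\), the first vector is interior to \(\W\).
\end{proof}

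\begin{proof}[Proof of Corollary~\ref{cor:main}]
The function \(\nu_s\) equals \(|s|\) below \(\bs(s)\) and is smaller above. With Theorem~\ref{thm:main}, this gives the first claim.

If \(\bJ\equiv\infty\) on \(\partial\W\), then (a) holds, and \(\bs\equiv0\) by~\eqref{eq:crit}. So \(\nu_s\) is analytic. It is non-constant because \(\nu_s<|s|=\nu_s(0+)\). If instead \(\bJ(t)<\infty\) for some \(t\in\partial\W\), take \(s\) normal to \(\W\) at \(t\). Then \(\nu_s\) is constant near \(0\), so it cannot be both analytic and non-constant.
\end{proof}

\section{A singularity above the saturation point}\label{sec:second}

We work under the assumptions of Theorem~\ref{thm:second}, so \(\W=[-1,1]^d\). Let \(t^\theta=(1,\theta,\dots,\theta)\) and, for \(\theta\in[0,1]\),
\[
b(\theta)=\sup\{\beta\in(0,\bc):t^\theta\in\W_\beta\}.
\]
By Theorem~\ref{thm:main}(i), \(t^\theta\in\W_\beta\) if and only if \(\beta\leq b(\theta)\). Convexity and symmetry of \(\W_\beta\) show that \(b\) is non-increasing and that \(b(0)=\bs(e_1)<\bc\). For \(u>0\), the only vector dual to \(s_u\) is \(t^1\), so \(b(1)=\bs(s_u)\).

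Since \(\nI y-t^\theta\cdot y\geq(1-\theta)\sum_{i\geq2}|y_i|\), we have, for \(\theta<1\) and \(p\geq0\),
\begin{equation}\label{eq:mom}
\sum_y\nI y^pJ_ye^{t^\theta\cdot y}\leq K_\theta\sum_\ell\ell^p\psi_0(\ell).
\end{equation}
In particular, \(\bJ(t^\theta)<\infty\) and \(b(\theta)>0\) for \(\theta<1\).

\subsection{Corners of the Wulff shape}

\begin{lemma}\label{lem:corner}
The function \(b\) is strictly decreasing on \((0,1]\). For each \(\theta\in(0,1)\), there is \(u(\theta)>0\) such that
\begin{equation}\label{eq:corner}
\nu_{s_u}(b(\theta))=t^\theta\cdot s_u=1+(d-1)u\theta\qquad\text{for }0<u\leq u(\theta).
\end{equation}
\end{lemma}

\begin{proof}
Apply Section~\ref{sec:renewal} with \(\beta=b(\theta)\) and \(t=t^\theta\). If \(\bI(\beta,t)<1\), then continuity and~\eqref{eq:iff} would give \(t\in\W_\zeta\) for some \(\zeta>\beta\). So \(P(x)=\sI_\beta(x)e^{t\cdot x}\) is a probability distribution.

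By~\eqref{eq:mom}, we may take \(\chi(y)=(1+\nI y)^p\) with \(p=1\). Every marked cluster satisfies
\begin{equation}\label{eq:momx}
(1+\nI x)^p\leq(1+RN(C))^p\chi_R(C).
\end{equation}
Hence \(P\) has a finite mean \(v\), by~\eqref{eq:gap}. Its support lies in no affine hyperplane. So, for \(\tau\in\W_\beta\setminus\{t\}\), \eqref{eq:leq} and Jensen's inequality give
\[
1\geq\sum_xP(x)e^{(\tau-t)\cdot x}>e^{(\tau-t)\cdot v}.
\]
Thus \(t\) is the unique maximizer of \(\tau\mapsto\tau\cdot v\) on \(\W_\beta\), and in particular an extreme point. As \(t^{-\theta}\in\W_\beta\), no \(t^{\theta'}\) with \(\theta'>\theta\) belongs to \(\W_\beta\). This proves strict monotonicity.

The normal cone of \(\W_\beta\) at \(t\) contains \(v\). It therefore contains the average \((v_1,v',\dots,v')\) of \(v\) over permutations of the last \(d-1\) coordinates. Taking \(\tau=t^{-\theta}\) above shows that \(v'>0\). The cone also contains \(e_1\), because \(\W_\beta\subset\W\). So it contains \(s_u\) for all small \(u>0\), which is~\eqref{eq:corner}.
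\end{proof}

\subsection{Failure of analyticity and of Ornstein--Zernike behavior}

We now propagate an identity by analytic continuation, as in the ``rigidity principle'' of~\cite{DG}.

\begin{proof}[Proof of Theorem~\ref{thm:second}]
There is \(u_0>0\) such that \(u(\theta)\geq u_0\) for infinitely many \(\theta\in[\frac13,\frac23]\). The corresponding values \(b(\theta)\) are distinct and lie in a compact subset of \((b(1),\bc)\). At each of them, \eqref{eq:corner} gives
\[
u'\nu_{s_u}-u\,\nu_{s_{u'}}=u'-u\qquad\text{for }0<u<u'\leq u_0.
\]
Suppose that \(\nu_{s_u}\) and \(\nu_{s_{u'}}\) are both analytic on \((b(1),\bc)\). Then this identity holds on the whole interval. Since \(u's_u=us_{u'}+(u'-u)e_1\), the triangle inequality yields \(\nu_{e_1}\geq1\) there. This contradicts \(\bs(e_1)<\bc\). So \(\nu_{s_u}\) is analytic on \((b(1),\bc)\) for at most one \(u\in(0,u_0]\), which proves the first claim.

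For the second claim, fix \(\theta\in(0,1)\) and keep \(\beta,t,P,v\) from the proof of Lemma~\ref{lem:corner}. Choose \(u\leq u(\theta)\) with \(s_u\) not parallel to \(v\), and let \(x=[ns_u]\). For large \(n\), we have \(\nI{x-kv}\geq c(n+k)\) for all \(k\geq0\).

By~\eqref{eq:mom}, \eqref{eq:momx} and~\eqref{eq:gap}, the tilted versions of \(\sA_\beta,\sB_\beta^\pm,\sI_\beta\) have moments of all orders. For \(p>2\), the centered \(p\)th moment of \(P^{*k}\) is \(O(k^{p/2})\). So~\eqref{eq:renewal} and Markov's inequality give
\[
e^{t\cdot x}G_\beta(x)\leq Kn^{-p}+K\sum_{k\geq0}\frac{(k+1)^{p/2}}{(n+k)^p}\leq K'n^{1-p/2}.
\]
Finally, \(t\cdot x=n\nu_{s_u}(\beta)+O(1)\) by~\eqref{eq:corner}, and \(\beta>b(1)=\bs(s_u)\).
\end{proof}

\section{Saturation up to the critical point}\label{sec:largeq}

Let \(d\geq2\). We prove a Peierls estimate for finite clusters that holds for all \(\beta>0\) and \(q\geq1\). It implies saturation of finite connections beyond a threshold independent of \(q\). For the truncated Ising correlation, low-temperature saturation was proved by other means in~\cite{AK}.

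\subsection{Free and wired partition functions}

For finite \(V\), let \(k_V\) be the number of clusters contained in \(V\). Let \(Y_V\) be the expectation of \(q^{k_V}\) under Bernoulli percolation with parameters \(p(e)\). The wired measure \(\Phi^1_V\) on \(E_V\cup\partial V\) has density \(q^{k_V}/Y_V\) with respect to this percolation.

\begin{lemma}\label{lem:wired}
For every finite \(V\), \(\rho(V)Y_V\leq e^{-\beta\#V/2}\).
\end{lemma}

\begin{proof}
For \(z\in V\),
\[
Y_{V\setminus\{z\}}/Y_V=1/q+(1-1/q)\,\Phi^1_V(z\lra V^c),
\]
which is non-increasing in \(V\) by comparison of boundary conditions. With \(<\) the lexicographic order, define the suprema over finite sets
\[
\rho_*=\sup_{A\subset\{y<0\}}\rho(0|A),\qquad Y_*=\sup_{0\in V\subset\{y\geq0\}}Y_V/Y_{V\setminus\{0\}}.
\]
Removing vertices in increasing order gives \(\rho(V)\leq\rho_*^{\#V}\) and \(Y_V\leq Y_*^{\#V}\).

Now do the same in a large cube \(\Lambda\). By (P1), each removal multiplies the free partition function by at least \(\rho_*\), so \(Z_\Lambda\leq\rho_*^{-\#\Lambda}\). In the telescoping product for \(Y_\Lambda\), all factors lie in \([1,Y_*]\). By the monotonicity above, those of vertices far from \(\Lambda^c\) are close to \(Y_*\). Hence \(Y_\Lambda^{1/\#\Lambda}\to Y_*\).

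Finally, \(k_\Lambda\) is at most the number of components of the configuration restricted to \(\Lambda\), so \(Z_\Lambda\geq e^{\beta J[E_\Lambda]}Y_\Lambda\). Since \(J[E_\Lambda]/\#\Lambda\to1/2\), we get \(\rho_*Y_*\leq e^{-\beta/2}\).
\end{proof}

\subsection{A Peierls estimate}

Fix \(\ell\geq1\) such that \(6\sum_{\nI y>\ell}\nI yJ_y\leq J_{e_1}\). Let \(\Gamma\) be the graph on \(\Z^d\) formed by the edges with \(\nI e\leq\ell\), and let \(\Delta V\) be the set of edges of \(\Gamma\) in \(\partial V\). The number of \(z\in V\) with \(z+y\notin V\) is at most \(\nI y\) times the number of nearest-neighbor edges in \(\partial V\). Therefore
\begin{equation}\label{eq:long}
J[\partial V\setminus\Delta V]\leq J[\Delta V]/6.
\end{equation}
When \(\Cl\) is finite, its \emph{hull} is the complement of the infinite \(\Gamma\)-component of \(\Z^d\setminus V(\Cl)\).

\begin{lemma}\label{lem:peierls}
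For finite \(V\ni0\) and \(F\subset E_V\),
\[
\Phi(\Cl\text{ has hull }V,\ F\text{ is open})\leq q\,e^{-\beta J[\Delta V]/4}\,p(F).
\]
\end{lemma}

\begin{proof}
Let \(\mathcal A\) be the set of configurations on \(E_V\) in which \(F\) is open and the inner endpoint of every edge of \(\Delta V\) is connected to \(0\). Put \(Z[\mathcal A]=\sum_{\xi\in\mathcal A}q^{\kappa(\xi)}w(\xi)\).

On the event considered, \(\mathcal A\) occurs and \(\Delta V\) is closed. Closing the other edges of \(\partial V\) by (P3), we bound its probability by
\[
e^{\beta J[\partial V\setminus\Delta V]}\rho(V)Z[\mathcal A].
\]
Adding any subset of \(\Delta V\) to \(\xi\in\mathcal A\) produces a configuration with \(k_V\geq\kappa(\xi)-1\). Hence
\[
q^{-1}e^{\beta J[\Delta V]}Z[\mathcal A]\leq e^{\beta J[E_V\cup\partial V]}\,Y_V\,\Phi^1_V(F\text{ is open}).
\]
Now \(J[E_V\cup\partial V]=(\#V+J[\partial V])/2\). By Lemma~\ref{lem:wired} and (P1), the probability is thus at most
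\[
q\,p(F)\exp\Bigl(\tfrac\beta2\bigl(3J[\partial V\setminus\Delta V]-J[\Delta V]\bigr)\Bigr).
\]
We conclude with~\eqref{eq:long}.
\end{proof}

\begin{lemma}\label{lem:finite}
Let \(t\in\W\) with \(\bJ(t)<\infty\). There is \(\beta_0\), depending only on \(J\) and on an upper bound for \(\bJ(t)\), such that for all \(\beta\geq\beta_0\) and \(q\geq1\),
\[
\sum_xe^{t\cdot x}\,\Phi(0\lra x,\ \Cl\text{ is finite})<\infty.
\]
\end{lemma}

\begin{proof}
A \emph{droplet} is a finite \(\Gamma\)-connected set whose complement is \(\Gamma\)-connected. Its boundary is a minimal cutset of \(\Gamma\), so at most \(K^n\) droplets \(D\ni0\) have \(\#\Delta D=n\)~\cite{BB}. Each has diameter at most \(Kn\), because every hyperplane \(\{y_i=k\}\) meeting \(D\) contains an edge of \(\Delta D\). Therefore, for large \(\beta\),
\[
\vartheta:=\sum_{D\ni0}e^{-\beta J[\Delta D]/8}\sum_{z\in D}e^{|z|}\leq Ke^{-c\beta}.
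\]
Choose \(\beta_0\) such that \(\vartheta\leq1/16\) and \(\vartheta\beta\bJ(t)<1\) for all \(\beta\geq\beta_0\).

The \(\Gamma\)-components of the hull are droplets, and each of them meets \(\Cl\). So some set \(F\) of open edges joins them into a tree. By Lemma~\ref{lem:peierls}, it suffices to sum over trees of droplets containing \(0\) and \(x\), with weight \(e^{-\beta J[\Delta D]/4}\) for each droplet and \(\beta J_e\) for each edge of \(F\).

Let \(S_n\) be the total weight of the trees with at most \(n\) generations whose root droplet contains a given point. Then \(S_0=0\) and
\[
S_{n+1}\leq\sum_{D\ni0}e^{-\beta J[\Delta D]/4+\beta S_nJ[\partial D]}.
\]
As \(J[\partial D]\leq2J[\Delta D]\), induction gives \(S_n\leq\vartheta\leq1/16\).

Consider now the chain of droplets leading from \(0\) to \(x\). Summing over the subtrees attached to it leaves a weight at most \(e^{-\beta J[\Delta D]/8}\) for each of its droplets. Distribute \(e^{t\cdot x}\) along the chain, and use \(t\cdot z\leq|z|\) inside the droplets. The sum in the statement is then at most \(q\sum_{k\geq0}\vartheta^{k+1}(\beta\bJ(t))^k<\infty\).
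\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:largeq}]
Let \(\gamma=(\gamma_0,\dots,\gamma_n)\) be a self-avoiding path. If \(\gamma\) is open, closing all edges that touch \(\gamma_1,\dots,\gamma_n\) increases the number of clusters by at least \(n\). Hence \(\Phi(\gamma\text{ is open})\leq(e^\beta/q)^np(\gamma)\), and \(\Cl\) has finite mean size whenever \(\beta e^\beta<q\).

So \(q>\beta_0e^{\beta_0}\) implies \(\bc>\beta_0\). For \(\beta\in[\beta_0,\bc)\), Lemma~\ref{lem:finite} then gives \(\bG_\beta(t)<\infty\), and thus \(\nu_s(\beta)\geq t\cdot s=|s|\). This means that \(\bs(s)=\bc\). If \(\psi\) is summable, then \(\bJ\leq\sum_{y\neq0}\psi(y)\) on \(\W\), so one \(\beta_0\) works for all directions.
\end{proof}

\end{document}
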